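\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Green and Riesz energies in high dimension]{The optimal linear programming bound for the Green and Riesz energies on $\S^n$ in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, as $n$ grows, the best lower bound that linear programming can give for the Green energy and the Riesz energies on $\S^n$. For the Green energy it is $e/\pi$ times the bound of Beltr\'an and Lizarte, which is therefore not asymptotically sharp. We also find the asymptotic minimal energy of the Gaussian core model for every steepness $\alpha<\pi^2/2$, and we show that linear programming cannot pass this threshold.
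\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $G$ be the zero mean Green function of the unit sphere $\S^n$, $n\geq3$, and let $V_n=\mathrm{vol}(\S^n)$. The Green energy of $N$ points is $E_{\S^n}(p_1,\ldots,p_N)=\sum_{i\neq j}G(p_i,p_j)$. Adapting the smearing argument of Lieb and Narnhofer \cite{LN}, Beltr\'an and Lizarte \cite[Theorem 4.2]{BL} proved that
\begin{equation}\label{eq:BL}
\min E_{\S^n}\geq-b_nN^{2-2/n}+o(N^{2-2/n}),\qquad b_n=\frac{n^{1+2/n}}{(n^2-4)V_n^{1-2/n}V_{n-1}^{2/n}}.
\end{equation}
On $\S^2$ the same argument bounds the constant $C_{\log}$ of Smale's 7th problem from below by $-0.0568\ldots$. That bound was improved in \cite{Marzo}, and the exact value $-0.0556\ldots$ has recently been obtained in \cite{OAItri}. Numerical experiments on $\S^4$ led the authors of \cite{BL} to suggest that \eqref{eq:BL} stays close to the truth in higher dimensions. Their proof is an instance of the linear programming method of Delsarte and Yudin \cite{Yudin,CK}, so two questions arise.

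\begin{problem}\label{prob}
Is \eqref{eq:BL} asymptotically sharp as $n\to\infty$? What is the best bound that linear programming can give?
\end{problem}

We answer both (Theorem \ref{th:main}). The constant $b_n$ can be replaced by $(e/\pi+o(1))b_n$, where $e/\pi=0.865\ldots$, and no auxiliary function does better. We solve the second question also for the Riesz energies with $0<s<n$, where the gain over the Gaussian auxiliary function is exponential in $\min(s,n-s)$ (Theorem \ref{th:riesz}).

For the potential $e^{-\alpha\|x\|^2}$ in $\R^n$, Cohn and de Courcy-Ireland \cite{CdCI} proved that random lattices are asymptotically optimal if $\alpha<4\pi/e=4.62\ldots$. We prove this for $\alpha<\pi^2/2=4.93\ldots$. We also find the exact exponential order of the linear programming bound for steeper Gaussians and for hypersingular Riesz potentials (Theorem \ref{th:gauss}); see \cite{CdCI,HMS} for the earlier bounds. Superposing the bounds of \cite{CdCI} along the heat flow, as in \cite{PS}, would lead to $e^2/8=0.923\ldots$ in place of $e/\pi$.

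\medskip

The closest work concerns sphere packing. The exponential rate of the Cohn--Elkies bound, governed by the radius $\sqrt n/\pi$, was conjectured in \cite{ACHLT} and proved in \cite[Chapter 1]{OAIten}. We take two ideas from that proof: to multiply the Mellin transform of the Gaussian by a symmetric exponential factor, and to obtain the converse from the maximum principle in a strip. No result of \cite{OAIten} is used. Energy requires more than the sign of a function outside a ball, and the constant $e/\pi$ is invisible to estimates that lose even a bounded factor. The new ingredients are a \emph{positive} function equal to its Fourier transform and concentrated near the critical radius, sharp minorants built from it, and a converse that loses no factor.

We do not determine the true limit of the minimal Green energy. We show that the correct multiple of $b_n$ lies asymptotically between $1/2$ and $e/\pi$. Our bounds are asymptotic in $n$ and give no new value in small dimensions.

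\section{A positive function equal to its Fourier transform}

We write $\widehat f(\xi)=\int f(x)e^{-2\pi i\langle x,\xi\rangle}dx$ and $\zeta=u+i\tau$. The function $(1-\zeta)\zeta^{-1}\tan\frac{\pi\zeta}2$ is holomorphic and has no zeros in the strip $-1<u<2$, and it is positive for real $\zeta$ in that strip. All our results involve
\begin{equation}\label{eq:h}
h(\zeta)=\int_0^\zeta\ln\Big(\frac{1-z}{z}\tan\frac{\pi z}{2}\Big)dz,\qquad -1<u<2.
\end{equation}

\begin{lemma}\label{lem:h}
We have $h(1-\zeta)=h(\zeta)$, $h(0)=0$, $h'(0)=\ln\frac\pi2$, $h''(0)=-1$, and $h''<0$ on $(-1,2)$. Moreover, for $\tau>0$:
\begin{enumerate}[i)]
\item $\Im h'(i\tau)=-\arctan\tau$.
\item $0<-\Im h'(\zeta)\leq\arctan\dfrac{\tau}{1-\mathrm{dist}(u,\{0,1\})}$.
\item If $0<u<1$, then $\arg\zeta+\Im h'(\zeta)\geq c_u\tau/(1+\tau^2)$ for some $c_u>0$.
\end{enumerate}
\end{lemma}
\begin{proof} See Appendix \ref{app}. \end{proof}

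\begin{prop}\label{prop:F}
Fix $0<\eps<1/150$. Let $\theta=1-15\eps$, $\lambda=d/2$ and
$$
H(\zeta)=\frac{\eps(1+\eps)}{(\zeta+\eps)(1+\eps-\zeta)}\,e^{\theta\lambda h(\zeta)}.
$$
If $d$ is large enough, there is a continuous decreasing function $U:[0,\infty)\to(0,1]$ with $U(0)=1$ and
\begin{equation}\label{eq:mellinU}
\int_0^\infty U(\rho)\rho^{w-1}d\rho=\Gamma(w)H(w/\lambda),\qquad 0<\Re w<(1+\eps)\lambda.
\end{equation}
The function $\rho U'(\rho)$ is continuous and vanishes at $0$. The function $F(x)=U(\pi\|x\|^2)$ is integrable on $\R^d$ and satisfies $\widehat F=F$.
\end{prop}
\begin{proof} See Section \ref{sec:F}. \end{proof}

The choice $H\equiv1$ would give the Gaussian, whose mass lies near the radius $\sqrt{d/(2\pi)}$. The factor $H$ multiplies this radius by $(2/\pi)^{\theta/2}$. The next result shows that nothing more can be gained. We denote by $|\mu|$ the mass of a measure, and we let $\binom\lambda a=\frac{\Gamma(\lambda+1)}{\Gamma(a+1)\Gamma(\lambda-a+1)}$.

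\begin{prop}\label{prop:obs}
Let $0<a<\lambda$ and let $\mu,\nu$ be finite positive measures on $[0,\infty)$ such that
\begin{equation}\label{eq:id}
\int e^{-\rho/t}d\mu(\rho)+t^\lambda\int e^{-t\rho}d\nu(\rho)=t^a\qquad\text{for all }t>0.
\end{equation}
\begin{enumerate}[i)]
\item We have $|\mu|+|\nu|\geq\frac13\binom\lambda ae^{-\lambda h(a/\lambda)}$.
\item Along any sequence with $\lambda\to\infty$ and $\min(a,\lambda-a)\to a_0\in(0,\infty)$, we have $|\mu|+|\nu|\geq\big((2/\pi)^{a_0}-o(1)\big)\binom\lambda a$.
\end{enumerate}
\end{prop}
\begin{proof} See Section \ref{sec:obs}. \end{proof}

\section{The linear programming bound for the Riesz energy on $\S^n$}

Let $K$ be a continuous function on $(0,2]$ such that $q\mapsto K(\|p-q\|)$ is integrable on $\S^n$, and let $\overline K$ be its mean value.

\begin{definition}
A continuous function $f$ on $[0,2]$ is admissible for $K$ if $f\leq K$ on $(0,2]$ and $f(\|p-q\|)$ is a positive definite kernel on $\S^n$ plus a real constant. We let
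$$
D_N(K)=\inf\big\{N^2\,\overline{K-f}+Nf(0):\ f\text{ admissible for }K\big\}.
$$
\end{definition}

By Schoenberg's theorem, the condition on the kernel says that
\begin{equation}\label{eq:gegen}
f(\|p-q\|)=\sum_{\ell\geq0}f_\ell\,C_\ell(\langle p,q\rangle),\qquad f_\ell\geq0\text{ for }\ell\geq1,
\end{equation}
where the Gegenbauer polynomials are normalized by $C_\ell(1)=1$. Hence $\sum_{i,j}f(\|p_i-p_j\|)\geq N^2\overline f$, and the linear programming bound \cite{Yudin} reads
\begin{equation}\label{eq:LP}
\sum_{i\neq j}K(\|p_i-p_j\|)\geq N^2\,\overline K-D_N(K).
\end{equation}
The proof of \eqref{eq:BL} in \cite{BL} corresponds to taking for $f$ the average of $G$ over two geodesic balls, minus a constant.

For $0<s<n$ let $K_s(t)=t^{-s}$ and
$$
W_{s,n}=\frac{2n\,\pi^{s/2}}{s(n-s)\Gamma(s/2)}.
$$
This is the constant that the proof below gives when $F$ is replaced by the Gaussian.

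\begin{theorem}\label{th:riesz}
For every $\eta>0$ there is $n_0$ such that the following hold for $n\geq n_0$.
\begin{enumerate}[i)]
\item For all $0<s<n$ and all $N\geq2$,
$$
D_N(K_s)\leq W_{s,n}\,N\Big(\frac N{V_n}\Big)^{s/n}\exp\Big(-(1-\eta)\frac n2\,h\Big(\frac sn\Big)\Big).
$$
\item Let $\eta\leq s\leq n-\eta$. If $K=K_s$, or more generally if $t^sK(t)\to1$ as $t\to0$, then
$$
\liminf_{N\to\infty}\frac{D_N(K)}{N(N/V_n)^{s/n}}\geq W_{s,n}\exp\Big(-(1+\eta)\frac n2\,h\Big(\frac sn\Big)\Big).
$$
\end{enumerate}
\end{theorem}

For the second item we pass from the sphere to its tangent space.

\begin{lemma}\label{lem:blow}
Let $0<s<n$, $\lambda=n/2$, $a=s/2$, and suppose that $t^sK(t)\to1$ as $t\to0$. If the lower limit in Theorem \ref{th:riesz} ii) equals $A\,W_{s,n}$ with $A<\infty$, then there are measures satisfying \eqref{eq:id} with $|\mu|+|\nu|\leq A\binom\lambda a$.
\end{lemma}
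\begin{proof} See Section \ref{sec:blow}. \end{proof}

\begin{proof}[Proof of Theorem \ref{th:riesz}]
i) We follow Wagner's truncation scheme \cite{Wagner}. Apply Proposition \ref{prop:F} with $d=n+1$ and $16\eps\leq\eta$. Let $M=\Gamma(\frac s2)H(\frac s{n+1})$ and $H_*=H(\frac n{n+1})$. By \eqref{eq:mellinU},
$$
t^{-s}=\frac1M\int_0^\infty U(rt^2)r^{s/2-1}dr.
$$
Let $f(t)$ be the same expression with the integral restricted to $(0,T)$. Since $U>0$, we have $f\leq K_s$. Since $\widehat F>0$, each kernel $U(r\|p-q\|^2)$ is positive definite on $\R^{n+1}$, and hence on $\S^n$. So $f$ is admissible, and $f(0)=2T^{s/2}/(sM)$. Next,
$$
\int_{\S^n}U(r\|p-q\|^2)dq=V_{n-1}\int_0^2U(rt^2)t^{n-1}\Big(1-\frac{t^2}4\Big)^{\frac n2-1}dt\leq\Big(\frac\pi r\Big)^{n/2}H_*,
$$
again by \eqref{eq:mellinU}. Therefore
$$
\overline{K_s-f}\leq\frac{2\pi^{n/2}H_*}{(n-s)MV_n}\,T^{(s-n)/2}.
$$
The choice $T=\pi(NH_*/V_n)^{2/n}$ gives
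$$
D_N(K_s)\leq W_{s,n}\,N\Big(\frac N{V_n}\Big)^{s/n}\exp\Big(-l(s)+\frac sn\,l(n)\Big),\qquad l(x)=\ln H\Big(\frac x{n+1}\Big).
$$
The function $l(x)-\frac xnl(n)-(1-16\eps)\frac n2h(\frac xn)$ vanishes at $x=0$ and $x=n$. Its second derivative on $[0,n]$ is $\frac{\eps}{2n}h''(\frac xn)+O(n^{-2})$, which is negative for large $n$. So the function is nonnegative, and i) follows.

ii) Suppose that the claim fails along a sequence with $n\to\infty$. We may assume that $\min(s,n-s)$ tends to $2a_0$, with $\eta/2\leq a_0\leq\infty$. If $a_0=\infty$, then $\frac n2h(\frac sn)\to\infty$ by the concavity of $h$, and Lemma \ref{lem:blow} contradicts Proposition \ref{prop:obs} i). If $a_0<\infty$, then $\frac n2h(\frac sn)\to a_0\ln\frac\pi2$, and Lemma \ref{lem:blow} contradicts Proposition \ref{prop:obs} ii).
\end{proof}

\begin{corollary}
Let $\kappa_n$ be the mean value of $-\ln\|p-q\|$ on $\S^n$ and let $\gamma_E$ be Euler's constant. There is a sequence $\delta_n\to0$ such that, for $n$ large and any $N\geq2$ points of $\S^n$,
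$$
\sum_{i\neq j}\ln\frac1{\|p_i-p_j\|}\geq\kappa_nN^2-\frac Nn\ln\frac N{V_n}-\Big(\frac{\gamma_E+\ln2}2+\delta_n\Big)N.
$$
\end{corollary}
\begin{proof}
Insert Theorem \ref{th:riesz} i) in \eqref{eq:LP}. Both sides tend to $N^2-N$ as $s\to0$, so we may compare their derivatives at $s=0$. It remains to use $W_{s,n}=1+s\big(\frac1n+\frac{\ln\pi+\gamma_E}2\big)+O(s^2)$ and $h'(0)=\ln\frac\pi2$.
\end{proof}

\section{The Green energy on $\S^n$}

Write $G(p,q)=g(\|p-q\|)$. Since $\overline g=0$, the bound \eqref{eq:LP} is $E_{\S^n}\geq-D_N(g)$. We can now solve Problem \ref{prob}.

\begin{theorem}[Main result]\label{th:main}
We have
$$
\lim_{n\to\infty}\liminf_{N\to\infty}\frac{D_N(g)}{b_nN^{2-2/n}}=\lim_{n\to\infty}\limsup_{N\to\infty}\frac{D_N(g)}{b_nN^{2-2/n}}=\frac e\pi.
$$
Moreover, there is a sequence $\delta_n\to0$ such that, for each $n\geq3$ and as $N\to\infty$,
$$
-\Big(\frac e\pi+\delta_n+o(1)\Big)b_nN^{2-2/n}\leq\min E_{\S^n}\leq-\Big(\frac{n-2}{2n-2}+o(1)\Big)b_nN^{2-2/n}.
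$$
\end{theorem}

The proof has four steps. In the error terms in $N$ and $j$, the dimension is fixed.

\begin{enumerate}[(A)]
\item We compare $g$ with $c_nK_{n-2}$, where $c_n=1/((n-2)V_{n-1})$. Let $z=1-t^2/4$. By \cite[Proposition 3.1]{BL} and the binomial series, up to additive constants,
$$
g(t)=\sum_{j\geq1}A_jz^j,\qquad c_nt^{2-n}=\sum_{j\geq1}B_jz^j,
$$
where
$$
A_j=\frac{\Gamma(\frac n2)}{V_n\Gamma(n)}\,\frac{\Gamma(n+j-1)}{j\,\Gamma(\frac n2+j)},\qquad
B_j=\frac{2^{1-n}}{V_{n-1}\Gamma(\frac n2)}\,\frac{\Gamma(\frac n2+j-1)}{j!}.
$$
Since $V_n=2^{n-1}V_{n-1}\Gamma(\frac n2)^2/\Gamma(n)$,
$$
\frac{A_j}{B_j}=\frac{\Gamma(n+j-1)\Gamma(j)}{\Gamma(\frac n2+j)\Gamma(\frac n2+j-1)}.
$$
This ratio is at least $1$ because $\ln\Gamma$ is convex, and it is $1+O(1/j)$. Thus
$$
g=c_nK_{n-2}+\sum_{j\geq1}e_jz^j+\text{constant},\qquad0\leq e_j=O(j^{n/2-3}).
$$

\item The kernel $z^j=\big(\frac{1+\langle p,q\rangle}2\big)^j$ is positive definite, and its mean is $O(j^{-n/2})$. If $f$ is admissible for $K_{n-2}$, then $c_nf+\sum_{j\leq J}e_jz^j$, plus the constant in (A), is admissible for $g$. With $J=\lfloor N^{2/n}\rfloor$ we get
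\begin{align*}
D_N(g)&\leq c_nD_N(K_{n-2})+O\Big(N^2\sum_{j>J}j^{-3}+N\sum_{j\leq J}j^{n/2-3}+N\Big)\\
&=c_nD_N(K_{n-2})+o(N^{2-2/n}).
\end{align*}

\item Apply Theorem \ref{th:riesz} with $s=n-2$, using item i) in (B) and item ii) for $K=g/c_n$. As $n\to\infty$ we have $\exp(-\frac n2h(1-\frac2n))\to\frac2\pi$ and
$$
\frac{c_nW_{n-2,n}V_n^{2/n-1}}{b_n}=\frac{n+2}{4\,\Gamma(\frac n2+1)^{2/n}}\to\frac e2.
$$
This proves the two limits. The lower bound for the energy follows from \eqref{eq:LP}, and from \eqref{eq:BL} in the finitely many remaining dimensions.

\item For the upper bound we add points one at a time. Greedy sequences are known to have Green energy of the right order \cite{BKMS}. We obtain an explicit constant from the minimum principle, in the spirit of Lieb's separation argument.

Let $B(p_0,a)$ be a geodesic ball, of volume $|B_a|$. By \cite[Lemma 4.1 and Proposition 4.3]{BL}, for $p\notin B(p_0,a)$ the mean of $G(p,\cdot)$ over this ball is $G(p,p_0)+\varkappa(a)$, where $\varkappa(a)\sim a^2/((2n+4)V_n)$ as $a\to0$. Given $p_1,\ldots,p_k$, choose $a_k$ with $|B_{a_k}|=V_n/(k+1)$ and let
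$$
\Psi(p)=\sum_{i=1}^k\frac1{|B_{a_k}|}\int_{B(p_i,a_k)}G(p,q)\,dq.
$$
This function is continuous and has zero mean. In the union of the open balls, $-\operatorname{div}\nabla\Psi\geq1/V_n$, so $\Psi$ has no local minimum there. Its minimum is therefore attained at a point $p_{k+1}$ outside all the balls, and
$$
\sum_{i=1}^kG(p_{k+1},p_i)=\Psi(p_{k+1})-k\varkappa(a_k)\leq-k\varkappa(a_k).
$$
Since $a_k^2\sim(nV_n/(kV_{n-1}))^{2/n}$, the first $N$ points have energy at most
$$
-2\sum_{k<N}k\varkappa(a_k)=-\Big(\frac{n-2}{2n-2}+o(1)\Big)b_nN^{2-2/n}.
$$
This finishes the proof of Theorem \ref{th:main}.
\end{enumerate}

The asymptotic ratio of the two bounds is $2e/\pi$. This is the square of the quotient of $\sqrt n/\pi$ by the radius of the ball of volume one. The same two radii separate the linear programming bound from Minkowski's bound in the sphere packing problem.

\section{The Gaussian core model and hypersingular potentials}

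Let $\mathcal V\geq0$ be a radial potential on $\R^n$. The energy of a configuration of density one is the lower limit, over growing balls centered at the origin, of the sum of $\mathcal V(x-y)$ over ordered pairs of distinct points in the ball, divided by the number of points. By \cite[Proposition 2.2]{CdCI}, it is at least
$$
\mathrm{LP}_n(\mathcal V)=\sup\big(\widehat f(0)-f(0)\big),
$$
the supremum being taken over continuous, integrable, positive definite $f$ with $f\leq\mathcal V$ on $\R^n\setminus\{0\}$.

\begin{theorem}\label{th:gauss}
Let $\alpha$ and $\sigma$ be fixed and let $n\to\infty$.
\begin{enumerate}[i)]
\item If $0<\alpha<\pi^2/2$, the minimal energy at density one for the potential $e^{-\alpha\|x\|^2}$ is $(1+o(1))(\pi/\alpha)^{n/2}$.
\item If $\mathcal V(x)=e^{-\alpha\|x\|^2}$ with $\alpha\geq\pi^2/2$, or $\mathcal V(x)=\|x\|^{-\sigma n}$ with $\sigma>1$, then
$$
\mathrm{LP}_n(\mathcal V)=\Big(\frac{2e}\pi\Big)^{n/2}\,\mathcal V\Big(\frac{\sqrt n}\pi\Big)\,e^{o(n)}.
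$$
For $\alpha>\pi^2/2$ this is exponentially smaller than $(\pi/\alpha)^{n/2}$.
\end{enumerate}
\end{theorem}

We need two lemmas, both proved in Section \ref{sec:gauss}. The second is a variant of the mass estimate in \cite{OAIten}. Let $\mathcal G_\alpha(x)=(\alpha/\pi)^{n/2}e^{-\alpha\|x\|^2}$.

\begin{lemma}\label{lem:minorant}
Let $0<\alpha<\pi^2/2$ and $\eta>0$. For $n$ large there is a continuous, integrable, positive definite $f\leq\mathcal G_\alpha$ such that $\widehat f(0)-f(0)\geq1-\eta$, and $f(x)\leq0$ whenever $\|x\|^2\geq(1+\eta)\frac n{2\alpha}$.
\end{lemma}

\begin{lemma}\label{lem:mass}
Let $0<\eta<1$. For $n$ large, every radial, continuous, integrable, positive definite $f$ with $f(0)\leq\widehat f(0)$ satisfies
$$
\int_{\|x\|\leq(1-\eta)\sqrt n/\pi}|f|\leq\tfrac14\|f\|_1.
$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:gauss}]
The lower bound in i) is Lemma \ref{lem:minorant}. By Siegel's mean value theorem, some lattice of covolume one has energy at most $(\pi/\alpha)^{n/2}$.

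For ii), take $f$ from Lemma \ref{lem:minorant} with a parameter $\alpha_0<\pi^2/2$ and a small $\eta$, and let $R^2=(1+\eta)n/(2\alpha_0)$. The quotient $\mathcal V/\mathcal G_{\alpha_0}$ decreases with the radius up to $R$, so $f\,\mathcal V(R)/\mathcal G_{\alpha_0}(R)\leq\mathcal V$. Since $1/\mathcal G_{\alpha_0}(R)\geq(2e/\pi)^{n/2}$, the lower bound follows on letting $\alpha_0\to\pi^2/2$ and $\eta\to0$.

Conversely, let $f$ be a competitor, which we may assume radial and with $f(0)\leq\widehat f(0)$. Let $R'=(1-\eta)\sqrt n/\pi$. Since $\int f\geq0$, Lemma \ref{lem:mass} gives
$$
\|f\|_1\leq2\int f_+\leq\tfrac12\|f\|_1+2\int_{\|x\|>R'}\mathcal V.
$$
Hence $\widehat f(0)\leq4\int_{\|x\|>R'}\mathcal V\leq(2e/\pi)^{n/2}\,\mathcal V(\sqrt n/\pi)\,e^{O(\eta n)+o(n)}$.
\end{proof}

\section{Proof of the technical results}

\subsection{Proof of Proposition \ref{prop:F}}\label{sec:F}

Here $c$ and $C$ are positive constants depending only on $\eps$. Let $M=3\eps\lambda$. The main point is that $\Gamma(w+M)H(w/\lambda)$ is the Mellin transform of a positive function.

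On the strip $-2\eps\leq u\leq1+2\eps$ define
$$
\Lambda(\zeta)=(\zeta+3\eps)\big(\ln(\zeta+3\eps)-1\big)+\theta h(\zeta).
$$
In this strip, $m=1-\mathrm{dist}(u,\{0,1\})$ satisfies $m\geq\frac12$ and $m\geq u-4\eps$, so $(u+3\eps)/m\leq1+14\eps$. Lemma \ref{lem:h} ii) and the concavity of $\arctan$ give, for $\tau>0$,
$$
\Im\Lambda'(\zeta)\geq\big(1-\theta(1+14\eps)\big)\arctan\frac\tau{u+3\eps}\geq\eps\arctan\frac\tau2.
$$
Consequently
\begin{equation}\label{eq:ridge}
\Lambda''(u)\geq\frac\eps2,\qquad\Re\Lambda(u+i\tau)\leq\Lambda(u)-c\min(\tau^2,|\tau|).
\end{equation}
By Stirling's formula there is $c_\lambda>0$ such that, uniformly in the strip,
$$
Z(\zeta):=c_\lambda\lambda^{-\lambda\zeta}\,\Gamma(\lambda\zeta+M)\,e^{\theta\lambda h(\zeta)}=(\zeta+3\eps)^{-1/2}e^{\lambda\Lambda(\zeta)}\big(1+O(1/\lambda)\big).
$$
The real function
$$
\varphi(y)=\frac\lambda{2\pi}\int_\R Z(u+i\tau)e^{-\lambda(u+i\tau)y}d\tau
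$$
does not depend on $u$, and $\int\varphi(y)e^{\lambda\zeta y}dy=Z(\zeta)$ in the open strip. For $\lambda$ large and all $u\in[-2\eps,1+2\eps]$ we have
\begin{align}
|\varphi(y)|&\leq C\sqrt\lambda\,e^{\lambda(\Lambda(u)-uy)}&&\text{for all }y,\label{eq:up}\\
\varphi(y)&\geq c\sqrt\lambda\,e^{\lambda(\Lambda(u)-uy)}&&\text{for }y=\Lambda'(u).\label{eq:low}
\end{align}
The first bound is immediate from \eqref{eq:ridge}. For the second, substitute $\tau=t/\sqrt\lambda$. By \eqref{eq:ridge} and dominated convergence, the quotient of $\varphi(y)$ by $\sqrt\lambda\,e^{\lambda(\Lambda(u)-uy)}$ tends to $(2\pi(u+3\eps)\Lambda''(u))^{-1/2}$, uniformly in $u$.

So $\varphi$ is positive on the interval $[\Lambda'(-2\eps),\Lambda'(1+2\eps)]$. The two poles of $H$ take care of its tails. Let $k(y)=\min(e^{\eps\lambda y},e^{-(1+\eps)\lambda y})$, so that
$$
\int k(y)e^{\lambda\zeta y}dy=\frac{1+2\eps}{\lambda(\zeta+\eps)(1+\eps-\zeta)},\qquad-\eps<u<1+\eps.
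$$
We claim that $(\varphi*k)(y)=\int\varphi(x)k(y-x)dx>0$ for every $y$.

Let $(u_1,u_2)$ be $(1+\eps,1+2\eps)$ or $(-\eps,-2\eps)$, and put $y_i=\Lambda'(u_i)$. Let $\mathcal T$ be the half-line with endpoint $y_2$ that does not contain $y_1$. The slope of $\ln k$ lies between $-(1+\eps)\lambda$ and $\eps\lambda$, so $k(y-x)\leq k(y-y_1)e^{\lambda u_1(x-y_1)}$ for $x\in\mathcal T$. By \eqref{eq:up} with $u=u_2$,
$$
\int_{\mathcal T}|\varphi(x)|k(y-x)dx\leq\frac{C\,k(y-y_1)}{\sqrt\lambda}\exp\Big(\lambda\big[\Lambda(u_2)+(u_1-u_2)\Lambda'(u_2)-u_1y_1\big]\Big).
$$
On the other hand, if $|x-y_1|\leq1/\lambda$ then $x=\Lambda'(u)$ with $|u-u_1|\leq C/\lambda$. By \eqref{eq:low},
$$
\int_{|x-y_1|\leq1/\lambda}\varphi(x)k(y-x)dx\geq\frac{c\,k(y-y_1)}{\sqrt\lambda}\exp\Big(\lambda\big[\Lambda(u_1)-u_1y_1\big]\Big).
$$
Since $\Lambda$ is strictly convex, the second integral exceeds the first for $\lambda$ large, uniformly in $y$. This holds for both tails, and the claim follows.

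A positive multiple $P(\rho)$ of $(\varphi*k)(\ln(\rho/\lambda))$ therefore has Mellin transform $\Gamma(w+M)H(w/\lambda)$ for $-\eps\lambda<\Re w<(1+\eps)\lambda$. Define
$$
U(\rho)=\frac1{\Gamma(M)}\int_\rho^\infty\Big(1-\frac\rho r\Big)^{M-1}P(r)\frac{dr}r.
$$
This function is positive and decreasing, and $U(0)=H(0)=1$. The beta integral gives \eqref{eq:mellinU}. For $M>2$, the continuity of $U$ and the statement on $\rho U'$ follow by dominated convergence.

Taking $w=\lambda$ in \eqref{eq:mellinU} shows that $F$ is integrable. Let $\vartheta_f$ be as in Appendix \ref{app}. By \eqref{eq:theta}, the Mellin transform of $\vartheta_F$ is $\Gamma(w)\Gamma(\lambda-w)H(1-w/\lambda)/\Gamma(\lambda)$. It is invariant under $w\mapsto\lambda-w$, because $H(1-\zeta)=H(\zeta)$. Hence $\vartheta_F(t)=t^{-\lambda}\vartheta_F(1/t)=\vartheta_{\widehat F}(t)$, and $\widehat F=F$ by the uniqueness of the Laplace transform.

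\subsection{Proof of Proposition \ref{prop:obs}}\label{sec:obs}

Let $\Omega(\zeta)=\frac12(1+\zeta)(2-\zeta)e^{\lambda h(\zeta)}$.

\begin{lemma}\label{lem:strip}
Let $\Phi$ be continuous for $0\leq u\leq1$, holomorphic inside and $O(e^{C|\tau|})$. If $|\Phi(\zeta)|\leq A\,\Gamma(\lambda)/|\Gamma(\lambda+i\lambda\tau)|$ for $u=0$ and $u=1$, then $|\Phi|\leq A|\Omega|$ in the whole strip.
\end{lemma}
\begin{proof}
Comparing a decreasing series with an integral,
$$
\ln\frac{\Gamma(\lambda)}{|\Gamma(\lambda+i\lambda\tau)|}=\frac12\sum_{k\geq0}\ln\Big(1+\frac{\lambda^2\tau^2}{(\lambda+k)^2}\Big)\leq\ln|1+i\tau|+\lambda\int_0^{|\tau|}\arctan t\,dt.
$$
The last integral is $\Re h(i\tau)$, by Lemma \ref{lem:h} i). Since $\Omega(1-\zeta)=\Omega(\zeta)$, we get $|\Phi/\Omega|\leq A$ on both boundary lines. The Phragm\'en--Lindel\"of principle finishes the proof.
\end{proof}

Let $\sigma=a/\lambda$. Letting $t\to0$ and $t\to\infty$ in \eqref{eq:id} shows that $\mu$ and $\nu$ are nonzero and have no mass at $0$. Replacing $t$ by $\kappa t$ gives another solution of \eqref{eq:id}, with masses $\kappa^{-a}|\mu|$ and $\kappa^{\lambda-a}|\nu|$. We choose $\kappa$ so that both masses equal $A=|\mu|^{1-\sigma}|\nu|^\sigma$. It suffices to bound $A$ from below.

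Call $X(t)$ and $Y(t)$ the two terms on the left of \eqref{eq:id}, so that $X\leq A$ and $Y\leq At^\lambda$. The function
$$
\Xi(w)=\int_1^\infty X(t)t^{-w-1}dt-\int_0^1Y(t)t^{-w-1}dt+\frac1{a-w}
$$
is meromorphic for $0<\Re w<\lambda$. Using $X+Y=t^a$ we find
$$
\Xi(w)=\begin{cases}\Gamma(w)\int\rho^{-w}d\mu(\rho),&0<\Re w<a,\\[2pt]
-\Gamma(\lambda-w)\int\rho^{w-\lambda}d\nu(\rho),&a<\Re w<\lambda.\end{cases}
$$
Put
$$
\Phi(\zeta)=\frac{\Gamma(\lambda)\,\Xi(\lambda\zeta)}{\Gamma(\lambda\zeta)\Gamma(\lambda-\lambda\zeta)},\qquad
\mathcal B(\zeta)=\frac{\sin\frac\pi2(\zeta-\sigma)}{\sin\frac\pi2(\zeta+\sigma)}.
$$
The only pole of $\Phi$ in the strip is at $\sigma$, with principal part $\binom\lambda a\sigma(1-\sigma)/(\sigma-\zeta)$. The factor $\mathcal B$ vanishes at $\sigma$ and has modulus one on the two boundary lines. By the three formulas for $\Xi$, Lemma \ref{lem:strip} applies to $\Phi\mathcal B$, so
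\begin{equation}\label{eq:PB}
|\Phi\,\mathcal B|\leq A|\Omega|.
\end{equation}
At $\zeta=\sigma$ this reads
$$
\binom\lambda a\frac{\pi\sigma(1-\sigma)}{2\sin\pi\sigma}\leq\frac98Ae^{\lambda h(\sigma)}.
$$
Item i) follows from $\sin\pi\sigma\leq4\sigma(1-\sigma)$.

For ii) we use the positivity of the measures. The change $t\mapsto1/t$ exchanges $(\mu,a)$ and $(\nu,\lambda-a)$, so we may assume that $a\to a_0$. Let $m$ be the image of the probability measure $\mu/A$ under $y=\ln(\pi\rho/(2\lambda))$. For $0<\Re w<a$, the integral $\int e^{-wy}dm(y)$ equals
$$
\mathcal L(w)=\frac1A\Big(\frac{2\lambda}\pi\Big)^w\frac{\Gamma(\lambda-w)}{\Gamma(\lambda)}\,\Phi\Big(\frac w\lambda\Big).
$$
The principal part of $\mathcal L$ at $a$ is $\beta/(a-w)$, where
$$
\beta=\frac{(2\lambda/\pi)^a}{A\,\Gamma(a)}=(1+o(1))\,\frac{a_0}A\Big(\frac2\pi\Big)^{a_0}\binom\lambda a.
$$
So we must show that $\limsup\beta\leq a_0$.

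Locally uniformly for $\Re w>0$ we have $\lambda^w\Gamma(\lambda-w)/\Gamma(\lambda)\to1$, $\Omega(w/\lambda)\to(\pi/2)^w$ and $\mathcal B(w/\lambda)\to(w-a_0)/(w+a_0)$. By \eqref{eq:PB} and Montel's theorem, every subsequence has a further subsequence along which $\beta\to\beta_\infty$ and $\mathcal L\to\mathcal L_\infty$, with
$$
|\mathcal L_\infty(w)|\leq\Big|\frac{w+a_0}{w-a_0}\Big|,\qquad\Re w>0.
$$
We may also assume that $m$ converges vaguely to a positive measure $m_\infty$ of mass at most one. For $0<\Re w<a_0$ we have $\mathcal L_\infty(w)=\int e^{-wy}dm_\infty$, since $\mathcal L(w')$ stays bounded for any fixed $w'\in(\Re w,a_0)$.

Thus the Laplace transform of the signed measure $m_\infty-\beta_\infty e^{a_0y}\mathbf 1_{y<0}\,dy$ extends to a bounded holomorphic function on the half-plane $\Re w>0$. Such a measure vanishes on $(-\infty,0)$: pair it with a test function supported there, and move the line of integration in Parseval's formula to $\Re w=+\infty$. Hence $1\geq m_\infty((-\infty,0))=\beta_\infty/a_0$, as we wanted.

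\subsection{Proof of Lemma \ref{lem:blow}}\label{sec:blow}

Let $R=(N/V_n)^{1/n}$. Let $f$ be admissible and nearly optimal for $D_N(K)$, expanded as in \eqref{eq:gegen}, and let $Q=K-f\geq0$. Since $f_0=\overline K-\overline Q$,
$$
N^2\,\overline Q+Nf(0)=N(N-1)\overline Q+N\sum_{\ell\geq1}f_\ell+N\overline K.
$$
Let $\mu_N=R^{-s}\sum_{\ell\geq1}f_\ell\,\delta_{\ell^2/(4\pi R^2)}$, and let $\nu_N$ be the image of $R^{n-s}Q(\|p-q\|)dq$ under $q\mapsto\pi R^2\|p-q\|^2$. Then $|\nu_N|=NR^{-s}\overline Q$. Along a subsequence, $|\mu_N|+|\nu_N|\to AW_{s,n}$, $R^{-s}f_0\to0$, and $\mu_N,\nu_N$ converge vaguely on $[0,\infty)$ to measures $\mu,\nu$.

Fix $t>0$, and let $j=\lceil4\pi tR^2\rceil$ and $z=1-\|p-q\|^2/4$. Integrating $K=f+Q$ against $z^j$ gives
\begin{equation}\label{eq:test}
\frac{\int Kz^jdq}{\int z^jdq}=f_0+\sum_{\ell\geq1}f_\ell\prod_{i=0}^{\ell-1}\frac{j-i}{j+n+i}+\frac{\int Qz^jdq}{\int z^jdq}.
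\end{equation}
The product is the classical value of $\int C_\ell z^j/\int z^j$, and it differs from $e^{-\ell^2/j}$ by $o(1)$ uniformly in $\ell$. Also $z^j-e^{-t\pi R^2\|p-q\|^2}\to0$ uniformly, $R^n\int z^jdq\to t^{-\lambda}$, and
$$
R^{n-s}\int Kz^jdq\to\int_{\R^n}\|x\|^{-s}e^{-\pi t\|x\|^2}dx=\frac{\pi^a\Gamma(\lambda-a)}{\Gamma(\lambda)}\,t^{a-\lambda}.
$$
Multiply \eqref{eq:test} by $R^{-s}$ and let $N\to\infty$. We obtain \eqref{eq:id}, with its right-hand side multiplied by $\pi^a\Gamma(\lambda-a)/\Gamma(\lambda)=W_{s,n}/\binom\lambda a$. Dividing the measures by this number proves the lemma.

\subsection{Proof of Lemmas \ref{lem:minorant} and \ref{lem:mass}}\label{sec:gauss}

Here $d=n$ and $\lambda=n/2$.

\begin{proof}[Proof of Lemma \ref{lem:minorant}]
We first choose $L$ large and then $\eps$ small, in particular so small that $\Delta=\ln\frac\pi\alpha+\theta\ln\frac\pi2>0$. Finally we let $\lambda\to\infty$. With $F$ as in Proposition \ref{prop:F}, let
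$$
F_1=F+\frac1{\eps\lambda}\big(nF+\langle x,\nabla F\rangle\big),\qquad\text{so that}\qquad\widehat{F_1}=F-\frac1{\eps\lambda}\langle\xi,\nabla F\rangle\geq0.
$$
Then $F_1$ is continuous, integrable and positive definite, with $\int F_1=1$ and $F_1(0)=1+2/\eps$.

\emph{The sign of $F_1$.} Let $\phi$ be the density of the variable $y=\ln(\pi\|x\|^2/\lambda)+\theta\ln\frac\pi2$ under the probability measure $F\,dx$. The corresponding density for $F_1$ is $\phi_1=\phi+\frac2{\eps\lambda}\phi'$. Put
$$
\psi_0(v)=(1+v)\ln(1+v)-v,\qquad\psi(v)=\psi_0(v)+\theta\big(h(1+v)-h'(1)v\big).
$$
By Lemma \ref{lem:h}, $\psi(0)=\psi'(0)=0$, $\psi''(v)=15\eps+O(|v|)$ near $0$, and $\psi(v)\leq\psi_0(v)-c_0v^2$ for $-\frac34\leq v\leq\frac12$. The constants here are absolute. By \eqref{eq:mellinU} and Stirling's formula, $E(v)=\int\phi(y)e^{\lambda vy}dy$ extends meromorphically to $-\frac34\leq\Re v\leq2\eps$, with
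\begin{equation}\label{eq:E}
E(v)=\frac{\eps(1+\eps)}{(1+v+\eps)(\eps-v)\sqrt{1+v}}\,e^{\lambda\psi(v)}\big(1+O(1/\lambda)\big).
\end{equation}
Since $\arg\zeta\geq\arg(\zeta+3\eps)$ for $\tau>0$, the function $\psi$ satisfies the estimates \eqref{eq:ridge} for $0\leq\Re v\leq2\eps$. The transform of $\phi_1$ is $(1-2v/\eps)E(v)$. Moving the inversion line past the pole $v=\eps$ to $\Re v=2\eps$ gives
$$
\phi_1(y)\leq-c\lambda\,e^{\lambda(\psi(\eps)-\eps y)}+C\lambda\,e^{\lambda(\psi(2\eps)-2\eps y)}.
$$
By strict convexity, this is negative for $y\geq\psi'(2\eps)=O(\eps^2)$. In particular $\phi_1(y)\leq0$ for $y\geq\eps/4$.

\emph{A mixture of dilates.} Under $\mathcal G_\alpha\,dx$, the variable $y=\ln(\alpha\|x\|^2/\lambda)$ has density $\gamma(y)=\lambda^\lambda e^{\lambda(y-e^y)}/\Gamma(\lambda)$, whose variance is asymptotic to $1/\lambda$. Let $I=[-2L/\sqrt\lambda,2L/\sqrt\lambda]$ and $m(y)=\gamma(y)\chi(\sqrt\lambda\,y/L)$, where $0\leq\chi\leq1$ is smooth, equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Define the positive definite function
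$$
F_2(x)=\int e^{-\lambda(\Delta+r)}F_1\big(e^{-(\Delta+r)/2}x\big)\,m(r)\,dr.
$$
Then $F_2(0)\to0$ because $\Delta>0$, and $\widehat{F_2}(0)=\int m\geq1-2/L^2$. The density of $y=\ln(\alpha\|x\|^2/\lambda)$ under $F_2\,dx$ is $\phi_1*m$. It is nonpositive for $y\geq\eps/3$. Since $|m'|=O(\sqrt\lambda)\,\gamma\mathbf 1_I$, we also have
$$
\phi_1*m=\phi*\Big(m+\frac2{\eps\lambda}m'\Big)\leq(1+o(1))\,\phi*(\gamma\mathbf 1_I).
$$

\emph{Comparison with the Gaussian.} Let $\mathcal R(y)=(\phi*(\gamma\mathbf 1_I))(y)/\gamma(y)$. We bound $\mathcal R$ for $y\leq\eps/3$.

If $e^y\leq\frac14$, we use $F\leq1$, that is, $\phi(y)\leq\gamma(y)e^{\lambda e^y}(2/\pi)^{\theta\lambda}$. It gives $\mathcal R(y)\leq e^{2L\sqrt\lambda+\lambda/4}(2/\pi)^{\theta\lambda}\leq1$, since $\theta\ln\frac\pi2>0.4$.

Otherwise let $v=e^y-1\in[-\frac34,\frac\eps2]$. The function $r\mapsto\gamma(r)e^{\lambda vr}$ has its maximum $\gamma(0)e^{\lambda\psi_0(v)}$ at $r=y$, and on $I$ it is at most $\gamma(0)e^{2L\sqrt\lambda|v|}$. Inserting $e^{\lambda vy}$ in the convolution, we get
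$$
\mathcal R(y)\leq E(v)\min\big\{1,\ e^{2L\sqrt\lambda|v|-\lambda\psi_0(v)}\big\}.
$$
By \eqref{eq:E}, $\ln E(v)=\lambda\psi(v)+O(|v|+1/\lambda)$. If $|v|\geq4L/(c_0\sqrt\lambda)$, the second bound gives $\ln\mathcal R(y)\leq-\frac12c_0\lambda v^2+O(|v|+1/\lambda)\leq0$. For smaller $|v|$, the first one gives $\ln\mathcal R(y)\leq120\,\eps L^2/c_0^2+o(1)$.

We have proved that $F_2\leq\exp(120\,\eps L^2/c_0^2+o(1))\,\mathcal G_\alpha$, and that $F_2\leq0$ for $\|x\|^2\geq e^{\eps/3}n/(2\alpha)$. Dividing $F_2$ by the exponential factor yields $f$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mass}]
With the notation of Appendix \ref{app}, let $\Phi(\zeta)=\mathcal Mf(\lambda\zeta)/\Gamma(\lambda\zeta)$. We have $\|\widehat f\|_1=f(0)\leq\|f\|_1$. By \eqref{eq:fe}, Lemma \ref{lem:strip} applies with $A=\|f\|_1$, so $|\Phi|\leq\|f\|_1|\Omega|$.

Fix a small $\delta>0$. On the line $u=1-\delta$, Stirling's formula and Lemma \ref{lem:h} iii) give
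$$
\big|\Gamma(\lambda\zeta)\Omega(\zeta)\big|\leq C\,\Gamma(\lambda-\lambda\delta)\,e^{\lambda h(\delta)}(1+\tau^2)^{1-c\lambda},
$$
with $c$ and $C$ depending on $\delta$. By Mellin inversion,
$$
|f(x)|\leq C\lambda\|f\|_1\,\Gamma(\lambda-\lambda\delta)\,e^{\lambda h(\delta)}\,(\pi\|x\|^2)^{-\lambda(1-\delta)}.
$$
Integrate this over $\pi\|x\|^2\leq\rho_0=(1-\eta)^2\,2\lambda/\pi$ and use $h(\delta)\leq\delta\ln\frac\pi2$. The result is at most
$$
C\|f\|_1\frac{\Gamma(\lambda-\lambda\delta)}{\Gamma(\lambda)}\Big(\frac{\pi\rho_0}2\Big)^{\lambda\delta}\leq C\|f\|_1\exp\Big(\lambda\big[2\delta\ln(1-\eta)+O(\delta^2)\big]\Big).
$$
For $\delta$ small, the exponential tends to $0$ as $n\to\infty$.
\end{proof}

\appendix

\section{Some special functions}\label{app}

\subsection{The function $h$}

We prove Lemma \ref{lem:h}. The change $z\mapsto1-z$ inverts the argument of the logarithm in \eqref{eq:h}, so $h(1-\zeta)=h(\zeta)$. The values at $0$ are immediate.

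For $\tau>0$ and $a>0$ let
$$
S(a)=\sum_{j\geq0}(-1)^j\arctan\frac\tau{a+j}.
$$
The function $a\mapsto\arctan(\tau/a)$ is decreasing and strictly convex. Hence $S$ is positive and strictly decreasing, and $S(a)+S(a+1)=\arctan(\tau/a)$. Taking arguments in the product formula for the tangent, we obtain
\begin{equation}\label{eq:S}
-\Im h'(u+i\tau)=S(1+u)+S(2-u),\qquad-1<u<2.
\end{equation}
Dividing by $\tau$ and letting $\tau\to0$ expresses $-h''(u)$ as a sum of two positive alternating series. The case $u=0$ of \eqref{eq:S} is item i).

For ii) we may assume $u\geq\frac12$, by symmetry. If $u\leq1$, use $S(2-u)\leq S(u)$. If $u>1$, use $S(1+u)\leq S(3-u)$.

For iii), note that $\arg\zeta+\Im h'(\zeta)=S(u)-S(2-u)>0$. This quantity is the argument of $(1-\zeta)\tan\frac{\pi\zeta}2$. It is asymptotic to $\big(\frac\pi{\sin\pi u}-\frac1{1-u}\big)\tau$ as $\tau\to0$, and to $(1-u)/\tau$ as $\tau\to\infty$. Both coefficients are positive, and iii) follows.

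\subsection{The Mellin transform of a radial function}

Let $\lambda=d/2$ and let $f(x)=f_*(\pi\|x\|^2)$ be bounded and integrable on $\R^d$. Put
$$
\mathcal Mf(w)=\int_0^\infty f_*(\rho)\rho^{w-1}d\rho,\qquad\vartheta_f(t)=\int_{\R^d}f(x)e^{-\pi t\|x\|^2}dx.
$$
Polar coordinates give $\int f=\mathcal Mf(\lambda)/\Gamma(\lambda)$ and
\begin{equation}\label{eq:theta}
\int_0^\infty\vartheta_f(t)t^{w-1}dt=\frac{\Gamma(w)\,\mathcal Mf(\lambda-w)}{\Gamma(\lambda)},\qquad0<\Re w<\lambda.
\end{equation}
Parseval's formula gives $\vartheta_{\widehat f}(t)=t^{-\lambda}\vartheta_f(1/t)$. If $\widehat f$ is also integrable, it follows that
\begin{equation}\label{eq:fe}
\frac{\mathcal Mf(w)}{\Gamma(w)}=\frac{\mathcal M\widehat f(\lambda-w)}{\Gamma(\lambda-w)},\qquad0<\Re w<\lambda.
\end{equation}

\begin{thebibliography}{99}

\bibitem{ACHLT} N. Afkhami-Jeddi, H. Cohn, T. Hartman, D. de Laat and A. Tajdini, \emph{High-dimensional sphere packing and the modular bootstrap}, J. High Energy Phys. (2020), no. 12, 066.

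\bibitem{BL} C. Beltr\'an and F. Lizarte, \emph{A lower bound for the logarithmic energy on $\S^2$ and for the Green energy on $\S^n$}, arXiv:2205.02755.

\bibitem{BKMS} D. Bilyk, L. Kryvonos, R. W. Matzke and E. B. Saff, \emph{Energy, polarization, and separation of greedy sequences for Riesz and Green kernels}, arXiv:2604.14326.

\bibitem{CdCI} H. Cohn and M. de Courcy-Ireland, \emph{The Gaussian core model in high dimensions}, Duke Math. J. 167 (2018), 2417--2455.

\bibitem{CK} H. Cohn and A. Kumar, \emph{Universally optimal distribution of points on spheres}, J. Amer. Math. Soc. 20 (2007), 99--148.

\bibitem{HMS} D. P. Hardin, T. J. Michaels and E. B. Saff, \emph{Asymptotic linear programming lower bounds for the energy of minimizing Riesz and Gauss configurations}, arXiv:1804.05237.

\bibitem{LN} E. H. Lieb and H. Narnhofer, \emph{The thermodynamic limit for jellium}, J. Stat. Phys. 12 (1975), 291--310.

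\bibitem{Marzo} J. Marzo, \emph{An improved lower bound for the logarithmic energy on $\S^2$}, arXiv:2506.01660.

\bibitem{OAIten} OpenAI, \emph{Ten advances in mathematics and theoretical computer science}, preprint, 2026.

\bibitem{OAItri} OpenAI, \emph{Triangular minimality for planar Coulomb renormalized energy}, preprint, 2026, github.com/openai/math.

\bibitem{PS} M. Petrache and S. Serfaty, \emph{Crystallization for Coulomb and Riesz interactions as a consequence of the Cohn--Kumar conjecture}, Proc. Amer. Math. Soc. 148 (2020), 3047--3057.

\bibitem{Wagner} G. Wagner, \emph{On means of distances on the surface of a sphere (lower bounds)}, Pacific J. Math. 144 (1990), 389--398.

\bibitem{Yudin} V. A. Yudin, \emph{The minimum of potential energy of a system of point charges}, Diskret. Mat. 4 (1992), 115--121.

\end{thebibliography}

\end{document}
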